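\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mc}{\mathcal}
\newcommand{\ra}{\rightarrow}
\newcommand{\Xr}{X_{\mathrm{ram}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The modular Riemann--Roch theorem for curves]
{A short proof of the modular Riemann--Roch theorem for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Riemann--Roch spaces as modular representations}

Let $X$ be a smooth connected projective curve over an algebraically closed
field $k$ of characteristic $p>0$. Let a finite group $G$ act faithfully on
$X$, with quotient $\pi:X\ra Y$. For a $G$-invariant divisor $D$, the space
$L(D)=H^0(X,\mc O_X(D))$ is a $k[G]$-module. When $p$ divides $\#G$, its Brauer
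character need not determine it, and one wants to read its indecomposable
summands from the ramification of $\pi$.

\subsection{The known approaches}

Nakajima \cite{Nak} did this for $G$ of order $p$ and $\deg D>2g_X-2$. Borne
\cite{Bor} extended the formula to cyclic $p$-groups, and gave an algorithm for
all cyclic groups. He also proved a theorem on sheaves pulled back from $Y$ and
a criterion for relative projectivity. His proofs go through a refinement of
equivariant $K$-theory, built on sheaves of modules over Auslander algebras.

The most direct later proof of Borne's formula that we know is contained in the
work of Bleher and Wood \cite[\S2]{BW}, who treat more generally groups with
cyclic Sylow $p$-subgroups. They filter the direct image of $\mc O_X(D)$ and
identify the graded pieces through the ramification filtration, by the
Artin--Schreier computation of \cite[Proposition 4.1]{BCK}. They then bound the
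degrees of these pieces with the formulas of Hurwitz and Hilbert, pass to global
sections by a dimension count, and apply the structure theorem for tame covers
to the remaining quotient.

\subsection{Main results}
\label{results}

Call $D$ \emph{nonspecial} if $H^1(X,\mc O_X(D))=0$. This holds when
$\deg D>2g_X-2$. Let $\Xr$ be the set of points with nontrivial stabilizer.

Suppose first that $\#G=p$. For $P\in\Xr$, let $N_P$ be the largest integer such
that $G$ acts trivially on $\mc O_{X,P}/\mathfrak m_P^{N_P+1}$. For
$0\leq\alpha<p$ put
\[
 R=\sum_{P\in\Xr}N_P\,P,\qquad
 \pi_*^\alpha D=\Bigl\lfloor \tfrac1p\,\pi_*(D-\alpha R)\Bigr\rfloor ,
\]
where $\lfloor\,\cdot\,\rfloor$ rounds every coefficient down. If $G$ is cyclic
of order $p^v$, let $X_n$ be the quotient of $X$ by the subgroup of order $p^n$,
and $\pi_n:X_{n-1}\ra X_n$ the projection. For $0\le j<p^v$, written
$j=\sum_h\alpha_hp^h$ in base $p$, define a divisor on $Y$ by
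\[
 D_j=(\pi_v)_*^{\alpha_0}\cdots(\pi_1)_*^{\alpha_{v-1}}D .
\]
Let $V_j$ denote the indecomposable $k[G]$-module of dimension $j$. The modular
Riemann--Roch theorem reads as follows.

\begin{thm}
\label{RR}
Let $G$ be cyclic of order $p^v$, and let $D$ be invariant and nonspecial. Then
$L(D)\simeq\bigoplus_{j=1}^{p^v}V_j^{\oplus m_j}$, where
\[
 m_j=\deg D_{j-1}-\deg D_j\quad(1\leq j<p^v),\qquad
 m_{p^v}=1-g_Y+\deg D_{p^v-1}.
\]
\end{thm}

For $\deg D>2g_X-2$ this is the theorem of \cite[\S7.2.5]{Bor}. Our method also
gives the two theorems displayed in the introduction of \cite{Bor}, and it gives
them for every finite group.

\begin{thm}
\label{pull}
Let $G$ be any finite group. Let $\mc M,\mc N$ be invertible sheaves on $Y$ with
$\deg\mc M\geq\deg\mc N$ and $H^1(X,\pi^*\mc M)=H^1(X,\pi^*\mc N)=0$. Then
\[
 H^0(X,\pi^*\mc M)\simeq H^0(X,\pi^*\mc N)\oplus
 k[G]^{\oplus(\deg\mc M-\deg\mc N)} .
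\]
\end{thm}

The vanishing is automatic once $\#G\deg\mc N>2g_X-2$. So this contains
\cite[Theorem 1.1]{Bor}, which assumes large degrees, cyclic Sylow $p$-subgroups
and normal stabilizers.

For a subgroup $H$, the \emph{relatively $H$-projective} modules are the direct
summands of the modules $k[G]\otimes_{k[H]}W$.

\begin{thm}
\label{Noether}
For any finite group $G$ and any subgroup $H$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every $p$-subgroup of $G$ that fixes a point of $X$ is conjugate to a
subgroup of $H$.
\item[(ii)] For every invertible $G$-sheaf $\mc L$ with $H^1(X,\mc L)=0$, the
module $H^0(X,\mc L)$ is relatively $H$-projective.
\item[(iii)] For some invertible sheaf $\mc M$ on $Y$ with
$H^1(X,\pi^*\mc M)=0$, the module $H^0(X,\pi^*\mc M)$ is relatively
$H$-projective.
\end{enumerate}
\end{thm}

The two conditions obtained by requiring degree $>2g_X-2$ in place of $H^1=0$
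follow from (ii) and imply (iii). For cyclic $p$-groups we thus recover
\cite[Theorem 1.2]{Bor}. Borne derives that theorem from the explicit formula,
and remarks that a direct proof probably exists. The proof in \S\ref{secNoether}
is one.

\subsection{Method and organization}

All three theorems come from one remark, made in Section \ref{secfree}: allowing
extra poles along free orbits only adds a free direct summand to $L(D)$. A
function therefore needs to be controlled at $\Xr$ only, since its other poles
can be removed by a $G$-linear projection.

In Section \ref{seccyclic} we use this for $\#G=p$ to show that the invariant
functions in $(\sigma-1)^\alpha L(D)$, where $\sigma$ is a generator, are exactly
those of $L(\pi_*^\alpha D)$. The output is again the Riemann--Roch space of a
nonspecial divisor, so the statement can be iterated, one digit of $j$ at a
time. No local computation is made in degree greater than $p$. We need no
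filtration of sheaves, no formula for the genus or the different, and no theorem
on tame covers. Nakajima's theorem is reproved on the way. Section \ref{secapp}
treats arbitrary cyclic groups and Theorems \ref{pull} and \ref{Noether}.

\subsection{Sources}

Several ingredients are old. Lemma \ref{local} is the classical normalization of
an Artin--Schreier generator \cite{Has}. The use of the powers of this generator
to count Jordan blocks goes back at least to \cite{VM}. The idea that the
unramified locus contributes free summands appears in \cite{BC} and \cite{CG}.
Borne has a recursion on digits for his graded sheaves \cite[\S7.2.4]{Bor}, and a
form of the case $\alpha=p-1$ of Lemma \ref{digit} is in \cite[\S3]{GK}. The
averaging in \S\ref{secNoether} is Higman's \cite{Hig}. What we have not seen
elsewhere is the use of the projection to construct sections, and the resulting
induction on Riemann--Roch spaces themselves.

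\section{Poles along free orbits}
\label{secfree}

\subsection{Notations}

We view $L(D)$ and $k(Y)$ inside $K=k(X)$, where $G$ acts by
$(gf)(P)=f(g^{-1}P)$. We use the ordinary Riemann--Roch theorem, weak
approximation, and in Section \ref{secapp} the Krull--Schmidt theorem and
Hilbert's Theorem 90. We also need two standard facts.

\smallskip
(A) \emph{Let $\mc F\ra\mc L$ be a nonzero morphism from a coherent sheaf to an
invertible sheaf on a curve. If $H^1(\mc F)=0$, then $H^1(\mc L)=0$.} Indeed,
$H^1$ is right exact on a curve, and the cokernel has finite support.

\smallskip
(B) \emph{If $D$ is invariant, then
$(\pi_*\mc O_X(D))^G=\mc O_Y(\lfloor\pi_*D/\#G\rfloor)$ inside $k(Y)$.} Indeed,
let $P$ lie over $Q$, with ramification index $e$ and coefficient $n$ in $D$. The
coefficient of $Q$ in $\pi_*D/\#G$ is $n/e$, and $e\,v_Q(f)+n\geq0$ is equivalent
to $v_Q(f)+\lfloor n/e\rfloor\geq0$.

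\subsection{The projection}

Call a divisor on $Y$ \emph{unbranched} if its support avoids $\pi(\Xr)$.

\begin{lem}
\label{split}
Let $D$ be invariant and nonspecial, and let $E\geq0$ be unbranched. Then
\[
 L(D+\pi^*E)=L(D)\oplus F,\qquad F\simeq k[G]^{\oplus\deg E}.
\]
In particular there is a $G$-linear map $r:L(D+\pi^*E)\ra L(D)$ which is the
identity on $L(D)$.
\end{lem}

\begin{proof}
By (A), every divisor $\geq D$ is nonspecial, so by induction we may assume that
$E$ is a point. As $D$ is nonspecial, $L(D+\pi^*E)/L(D)$ is the space of sections
of $\mc O_X(D+\pi^*E)/\mc O_X(D)$. This is a direct sum of lines, one for each
point over $E$, and $G$ permutes them simply transitively. The quotient is thus
isomorphic to $k[G]$, and so it splits off.
\end{proof}

Note that if $x\in K^*$ satisfies $\operatorname{div}x+D\geq0$ at the points of
$\Xr$, then $x\in L(D+\pi^*E)$ for some such $E$.

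\section{Cyclic $p$-groups}
\label{seccyclic}

\subsection{The case of order $p$}

Here $G=\langle\tau\rangle$ has order $p$. The operator $\delta=\tau-1$ on $K$ is
$k(Y)$-linear, its kernel is $k(Y)$, and $\delta^p=0$. We have $N_P\geq1$ for
$P\in\Xr$, because $\tau$ acts on $\mathfrak m_P/\mathfrak m_P^2$ by a $p$-th
root of unity, that is, by $1$.

\begin{lem}
\label{local}
{\rm(i)} For $P\in\Xr$ and $x\in K^*$ we have $v_P(\delta x)\geq v_P(x)+N_P$,
with equality if $p\nmid v_P(x)$.

{\rm(ii)} There is $y\in K$ with $\delta y=1$ and $v_P(y)=-N_P$ for all
$P\in\Xr$.
\end{lem}

\begin{proof}
(i) Let $N=N_P$, and write $x=u^m\varepsilon$ with $u$ a uniformizer and
$\varepsilon$ a unit at $P$. Modulo $u^{N+1}$ we have
$\tau\varepsilon/\varepsilon\equiv1$ and $\tau u/u\equiv1+cu^N$ with $c\in k^*$.
Hence $\delta x/x\equiv mc\,u^N$.

(ii) Since $\delta$ is nilpotent and nonzero, some $x$ has
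$\delta x\neq0=\delta^2x$, and then $y=x/\delta x$ solves $\delta y=1$. By (i),
every solution has a pole at each point of $\Xr$. Choose a solution for which
$\sum_{P\in\Xr}v_P(y)$ is maximal. Suppose that $p\mid v_P(y)$ for some
$P\in\Xr$. Weak approximation then gives $h\in k(Y)$ with the same leading term
as $y$ at $P$ and regular at the other branch points, and $y-h$ contradicts
maximality. So $p\nmid v_P(y)$, and (i) gives $0=v_P(y)+N_P$.
\end{proof}

\begin{prop}
\label{orderp}
Let $D$ be invariant and nonspecial, and let $0\leq\alpha<p$. Then
$\pi_*^\alpha D$ is nonspecial, and
\[
 \ker\delta\cap\delta^\alpha L(D)=L(\pi_*^\alpha D).
\]
\end{prop}

\begin{proof}
By Lemma \ref{local}(i), $\delta^\alpha$ sends $\pi_*\mc O_X(D)$ into
$\pi_*\mc O_X(D-\alpha R)$. By (B), the invariants of the latter sheaf are
$\mc O_Y(\pi_*^\alpha D)$. This gives the inclusion $\subset$.

Conversely, let $f\in L(\pi_*^\alpha D)=L(D-\alpha R)^G\subset L(D)$, and put
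$x=fy^\alpha/\alpha!$, with $y$ as in Lemma \ref{local}(ii). Since $\tau y=y+1$,
we have $\delta^\alpha x=f$. Since $v_P(y)=-N_P$ on $\Xr$, the function $x$ lies
in some $L(D+\pi^*E)$ as in Lemma \ref{split}. Then
\[
 f=r(f)=r(\delta^\alpha x)=\delta^\alpha r(x)\in\delta^\alpha L(D).
\]

Finally, $\delta^{p-1}=\delta^\alpha\delta^{p-1-\alpha}$ takes invariant values,
so it defines a morphism $\pi_*\mc O_X(D)\ra\mc O_Y(\pi_*^\alpha D)$. It is
nonzero because $\delta^{p-1}y^{p-1}=(p-1)!$. As $\pi$ is finite,
$H^1(Y,\pi_*\mc O_X(D))=0$, and (A) shows that $\pi_*^\alpha D$ is nonspecial.
\end{proof}

\subsection{The case of order $p^v$}

Let now $G=\langle\sigma\rangle$ have order $p^v$, and put $\Delta=\sigma-1$. For
a finite-dimensional $k[G]$-module $V$ set
\[
 \Phi_j(V)=\ker\Delta\cap\Delta^jV .
\]
The dimension of $\Phi_j(V)$ is the number of Jordan blocks of $\sigma$ of size
greater than $j$. For $v\geq1$ put $q=p^{v-1}$ and
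$\delta=\sigma^q-1=\Delta^q$.

\begin{lem}
\label{digit}
If $j=\alpha q+i$ with $0\leq i<q$, then
$\Phi_j(V)=\Phi_i(\ker\delta\cap\delta^\alpha V)$.
\end{lem}

\begin{proof}
The elements of $\Phi_j(V)$ are the $\Delta^iw$ with $w\in\delta^\alpha V$ and
$\Delta^{i+1}w=0$. As $i+1\leq q$, every such $w$ lies in $\ker\delta$.
\end{proof}

\begin{thm}
\label{spaces}
Let $D$ be invariant and nonspecial, and let $0\leq j<p^v$. Then $D_j$ is
nonspecial, and $\Phi_j(L(D))=L(D_j)$.
\end{thm}

\begin{proof}
We use induction on $v$, the case $v=0$ being trivial. Write $j=\alpha q+i$ with
$0\le i<q$, so that $\alpha=\alpha_{v-1}$. Put $D'=(\pi_1)_*^\alpha D$. This
divisor on $X_1$ is invariant under $G/\langle\sigma^q\rangle$, and $D'_i=D_j$.
By Proposition \ref{orderp} applied to $\pi_1$, it is nonspecial and
$\ker\delta\cap\delta^\alpha L(D)=L(D')$. Lemma \ref{digit} gives
$\Phi_j(L(D))=\Phi_i(L(D'))$, and the induction hypothesis applies to $D'$.
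\end{proof}

\begin{proof}[Proof of Theorem \ref{RR}]
By Theorem \ref{spaces} and the Riemann--Roch theorem on $Y$,
\[
 m_{j+1}+\dots+m_{p^v}=\dim L(D_j)=1-g_Y+\deg D_j\qquad(0\leq j<p^v).
\]
The last of these equations gives $m_{p^v}$, and successive differences give the
other $m_j$.
\end{proof}

\section{Applications}
\label{secapp}

\subsection{Arbitrary cyclic groups}

Let $G=G_p\times C$ be cyclic, with $\#G_p=p^v$ and $p\nmid\#C$. Its
indecomposable modules are the $\psi\otimes V_j$, where $\psi$ is a character of
$C$. Let $Z=X/G_p$, and let $\rho:Z\ra Y$ be the quotient by $C$. By Hilbert's
Theorem 90 there is $f_\psi\in k(Z)^*$ on which $C$ acts through $\psi$. For an
invariant divisor $D$, the action of $G_p$ defines $C$-invariant divisors $D_j$
on $Z$. Put
\[
 D_{j,\psi}=\bigl\lfloor\rho_*(D_j+\operatorname{div}f_\psi)/\#C\bigr\rfloor .
\]

\begin{cor}
If $D$ is nonspecial, the multiplicity of $\psi\otimes V_j$ in $L(D)$ is given by
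the formulas of Theorem \ref{RR}, with each $D_i$ replaced by $D_{i,\psi}$.
\end{cor}

\begin{proof}
By Theorem \ref{spaces}, the number of summands $\psi\otimes V_i$ with $i>j$ is
the dimension of the $\psi$-eigenspace of $L(D_j)$. By (B), the $\psi$-eigensheaf
of $\rho_*\mc O_Z(D_j)$ is $f_\psi\,\mc O_Y(D_{j,\psi})$. It is a direct summand,
so its $H^1$ vanishes, and the dimension is $1-g_Y+\deg D_{j,\psi}$.
\end{proof}

\subsection{Sheaves coming from the quotient}

From now on $G$ is any finite group, and Section \ref{seccyclic} is not used. By
weak approximation, every invertible sheaf on $Y$ is isomorphic to $\mc O_Y(A)$
for some unbranched divisor $A$.

\begin{proof}[Proof of Theorem \ref{pull}]
Write $\mc M\simeq\mc O_Y(A)$ and $\mc N\simeq\mc O_Y(B)$ with $A,B$ unbranched.
Choose an unbranched $E$ with $E\geq A$ and $E\geq B$. By Lemma \ref{split},
\[
 L(\pi^*A)\oplus k[G]^{\oplus\deg(E-A)}\simeq L(\pi^*E)\simeq
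 L(\pi^*B)\oplus k[G]^{\oplus\deg(E-B)} .
\]
The Krull--Schmidt theorem lets us cancel $k[G]^{\oplus\deg(E-A)}$.
\end{proof}

\subsection{Relative projectivity}
\label{secNoether}

For an $H$-invariant element $z$ of a $k[G]$-module, put
$\Tr z=\sum_{g\in G/H}gz$.

\begin{proof}[Proof of Theorem \ref{Noether}]
(i)$\Rightarrow$(ii). We first find $z\in K^H$, regular on $\Xr$, with $\Tr z=1$.
Let $S\supset\Xr$ be a nonempty finite $G$-stable set of points. By (i), we can
choose in each $G$-orbit of $S$ a point $P$ such that $H$ contains a Sylow
$p$-subgroup of the stabilizer $G_P$. Weak approximation on $X/H$ gives
$z_0\in K^H$ with value $1$ on the $H$-orbits of the chosen points and value $0$
on the rest of $S$. At a chosen point,
\[
 (\Tr z_0)(P)=\#\{gH: g^{-1}P\in HP\}=[G_P:G_P\cap H],
\]
which is nonzero in $k$. The invariant function $\Tr z_0$ is thus a unit at every
point of $S$, and we take $z=z_0/\Tr z_0$.

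By Hilbert's Theorem 90, $\mc L$ has a nonzero invariant rational section. So
$\mc L\simeq\mc O_X(D)$ as a $G$-sheaf, with $D$ invariant and nonspecial. Choose
an unbranched $E\geq0$ with $z\in L(\pi^*E)$, and let $r$ be as in Lemma
\ref{split}. The map
\[
 L(D)\ra k[G]\otimes_{k[H]}L(D),\qquad
 f\mapsto\sum_{g\in G/H}g\otimes r(z\cdot g^{-1}f)
\]
is well defined and $G$-linear. Its composite with $g\otimes w\mapsto gw$ sends
$f$ to $r((\Tr z)f)=f$. Hence $L(D)$ is relatively $H$-projective.

(ii)$\Rightarrow$(iii). Take $\mc M$ of large degree.

(iii)$\Rightarrow$(i). Write $\mc M\simeq\mc O_Y(A)$ with $A$ unbranched, and
choose an unbranched $E$ with $E\geq A$ and $E\geq0$. Free modules are induced
from $H$, so $L(\pi^*E)$ is relatively $H$-projective by Lemma \ref{split}. Every
$G$-invariant vector of $k[G]\otimes_{k[H]}W$ is $\Tr(1\otimes w)$ for some
$w\in W^H$. By projection, the invariant vectors of a direct summand are traces
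in that summand. In particular the constant function $1$ equals $\Tr z$ for some
$z\in L(\pi^*E)^H$.

Let $I\neq1$ be a $p$-subgroup fixing a point $P$. Then $P\in\Xr$, so every $gz$
is regular at $P$. The function $gH\mapsto(gz)(P)$ is constant on the $I$-orbits
of $G/H$, and its values add up to $1$. Some orbit therefore has size prime to
$p$, and so consists of a single coset $gH$. This means that
$I\subset gHg^{-1}$.
\end{proof}

\subsection{A remark on Grothendieck groups}

Borne passes from $K$-theory to isomorphism classes by means of
\cite[Theorem 2.4]{Bor}, which he presents as a reformulation of work of
Auslander and Reiten. We have not needed it. For completeness we recall a short
proof, which follows Auslander \cite{Aus} and is not new.

Let $\mc A$ be the category of finitely generated modules over a
finite-dimensional $k$-algebra having only finitely many indecomposables
$I_1,\dots,I_n$. Let $\mc B$ be the category of finitely generated contravariant
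additive functors on $\mc A$. The theorem says that the objects of $\mc B$ are
noetherian, that $U\mapsto\Hom(-,U)$ induces an isomorphism
$K_0(\mc A^{\rm split})\ra K_0(\mc B)$, and that the class of $\Hom(-,U)$
determines $U$.

For $F\in\mc B$, the sum $\sum_i\dim F(I_i)$ is finite and drops on passing to a
proper subfunctor. So $F$ has finite length, and is the cokernel of a map
$\Hom(-,U_1)\ra\Hom(-,U_0)$. With $U_2=\ker(U_1\ra U_0)$ we get a projective
resolution
\[
 0\ra\Hom(-,U_2)\ra\Hom(-,U_1)\ra\Hom(-,U_0)\ra F\ra0 .
\]
The class $[U_0]-[U_1]+[U_2]$ depends only on $F$ by Schanuel's lemma, and is
additive in $F$ by the horseshoe lemma. This defines the inverse of
$K_0(\mc A^{\rm split})\ra K_0(\mc B)$. The last assertion then follows from the
Krull--Schmidt theorem.

\end{document}
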